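\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\gdiv}{\,\frac{\, *\, }{}\,}

\title[The Carath\'eodory number for strong convexity]{The Carath\'eodory number for strong convexity without topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\mathbb R^n$ be a generating set. Bui and Karasev proved that a point lying in the $K$-strongly convex hull of a finite set, but not in its ordinary convex hull, lies in the $K$-strongly convex hull of at most $n$ of its points. We give a short proof that uses only linear dependence and supporting hyperplanes, in place of \v{C}ech cohomology and the topological Helly theorem. We also extend the result to closed sets.
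\end{abstract}

\maketitle

\section{Introduction}

Strong convexity, developed in \cite{pol1996,balashov2000} and also known as ball convexity \cite{langi2013}, is the version of convexity in which the translates of a fixed convex body $K\subset\mathbb R^n$ play the role of half-spaces. Let us recall the two definitions that we need. For a set $X\subset\mathbb R^n$ put
\[
K\gdiv X=\bigcap_{x\in X}(K-x)=\{t\in\mathbb R^n : X+t\subseteq K\}.
\]

\begin{definition}
Suppose that some translate of $K$ covers $X$. The intersection of all such translates,
\[
\conv_K X=K\gdiv(K\gdiv X),
\]
is the \emph{$K$-strongly convex hull} of $X$.
\end{definition}

\begin{definition}
We say that $K$ is a \emph{generating set} if, for each non-empty $X$ covered by a translate of $K$, there is a convex compactum $T$ with $(K\gdiv X)+T=K$.
\end{definition}

Euclidean balls, simplices, planar convex bodies, and their products are examples of generating sets, see \cite{balashov2000,holmsenkar2017}. After particular cases had been treated in \cite{pol1996,balashov2000}, Karasev \cite{kar2001car} proved the Carath\'eodory theorem for all generating $K$: Each point of the $K$-strongly convex hull of a finite set belongs to the $K$-strongly convex hull of at most $n+1$ of its points. The main result of Bui and Karasev \cite[Theorem~1.5]{buikar2021} is that $n$ points are enough outside the ordinary convex hull.

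\begin{theorem}[Bui and Karasev]
\label{theorem:outside}
Let $K\subset\mathbb R^n$ be a generating set and let $X$ be a finite set covered by a translate of $K$. Then every point of $(\conv_K X)\setminus\conv X$ belongs to $\conv_K Y$ for some $Y\subseteq X$ with $|Y|\le n$.
\end{theorem}

The proof in \cite{buikar2021} rests on a lemma from \cite{kar2001car} (see also \cite[Lemma~2.1]{holmsenkar2017}), stating that $S\setminus(S+T)$ is empty or acyclic for convex compacta $S$ and $T$. That lemma is obtained by smooth approximation and a construction of retractions. It is then combined with the continuity of \v{C}ech cohomology, the Vietoris--Begle theorem, and the topological Helly theorem. An elementary argument is available for the Euclidean ball \cite[Remark~2.5]{buikar2021}, but we know of none in the literature for arbitrary generating sets, even for the bound $n+1$; compare the discussions in \cite[Section~5]{holmsenkar2017} and \cite[Section~2]{bui2025}.

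Here we give such an argument, which uses none of the results just listed. The first step is to treat the boundary of the hull.

\begin{theorem}
\label{theorem:boundary}
For $K$ and $X$ as in Theorem~\ref{theorem:outside}, every boundary point of $\conv_K X$ belongs to $\conv_K Y$ for some $Y\subseteq X$ with $|Y|\le n$.
\end{theorem}

For the Euclidean ball this appears in the work of Bezdek, L\'angi, Nasz\'odi, and Papez \cite[Theorem~5.7]{bezdek2007}, which is the closest to ours in outline. They handle the boundary by spherical convexity, and get the bound $n+1$ for an interior point by moving it to the boundary along a ray. We replace spherical convexity with an induction over faces in Section~\ref{section:boundary}. In Section~\ref{section:outside} we choose the ray from a linear dependence, which gives Theorem~\ref{theorem:outside} in a few lines. Karasev's bound $n+1$ then follows too, since the classical Carath\'eodory theorem takes care of the points of $\conv X$.

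The finiteness of $X$ is not written in \cite[Theorem~1.5]{buikar2021}, but it is used in the proof and is explicit in the reformulation \cite[Theorem~1.7]{buikar2021}. Some restriction is necessary: For $K=[0,1]$ and $X=(0,1)$ the origin lies in $(\conv_K X)\setminus\conv X$, while $\conv_K\{x\}=\{x\}$ for every $x$. For completeness, in Section~\ref{section:closed} we pass to closed sets, the setting of \cite{bui2025}. That section is not needed for Theorem~\ref{theorem:outside}.

\begin{theorem}
\label{theorem:closed}
Theorem~\ref{theorem:outside} remains true for every closed set $X$ covered by a translate of $K$.
\end{theorem}

\section{Proof of Theorem \ref{theorem:boundary} about the boundary of the strongly convex hull}
\label{section:boundary}

For $Y\subseteq X$ we abbreviate
\[
C_Y=K\gdiv Y,\qquad H_Y=\conv_K Y=\{p : p+C_Y\subseteq K\},
\]
so that $C_\emptyset=\mathbb R^n$ and $H_\emptyset=\emptyset$. As $Y$ grows, the convex set $C_Y$ shrinks and the convex set $H_Y$ grows. If $C_Y+T=K$ then $T\subseteq H_Y$. Hence the generating property gives the standard identity
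\begin{equation}
\label{equation:sum}
C_Y+H_Y=K\quad\text{for } Y\neq\emptyset.
\end{equation}

The idea is best seen when $K$ is strictly convex. A boundary point $p$ of $H_X$ is then the only maximizer on $H_X$ of some linear functional $u$. The maximum of $u$ on $C_X$ is already determined by a set $Y$ of at most $n$ constraints. By \eqref{equation:sum}, $u$ has the same maximum on $H_Y$ as on $H_X$, so $p\in H_Y$. For a general $K$ this only shows that $H_Y$ meets a face containing $p$, and we will repeat the step inside that face.

We view a finite sequence $\sigma=(u_1,\ldots,u_k)$ of linear functionals as a linear map to the lexicographically ordered $\mathbb R^k$, and denote by $A^\sigma$ the set of maximizers of $\sigma$ on $A$. In other words, we maximize $u_1$ on $A$, then $u_2$ on the resulting face, and so on. The empty sequence gives $A$ itself, and $\sigma u$ stands for $\sigma$ with $u$ appended. If $A$ is a non-empty convex compactum then so is $A^\sigma$. Directly from the definition,
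\begin{gather}
\label{equation:face-sum}
(A+B)^\sigma=A^\sigma+B^\sigma,\\
\label{equation:face-subset}
B^\sigma=B\cap A^\sigma\quad\text{if } B\subseteq A \text{ and } B\cap A^\sigma\neq\emptyset.
\end{gather}

Call a pair $(Y,\sigma)$ with $Y\subseteq X$ \emph{good} if
\[
C_Y^\sigma\cap C_X\neq\emptyset\quad\text{and}\quad |Y|+\dim C_Y^\sigma\le n.
\]
The empty set and the empty sequence form a good pair. The first lemma says that we can always go on maximizing, each new constraint lowering the dimension of the face.

\begin{lemma}
\label{lemma:extend}
If $(Y,\sigma)$ is good and $u$ is a linear functional, then $(Y',\sigma u)$ is good for some $Y'\supseteq Y$.
\end{lemma}

\begin{proof}
Put $D=C_Y^\sigma$ and let $c$ be the maximum of $u$ on the non-empty compactum $D\cap C_X$. Choose an inclusion-minimal $Z\subseteq X$ such that $u\le c$ on $D\cap C_Z$, and put $Y'=Y\cup Z$. By \eqref{equation:face-subset} we have $C_{Y'}^\sigma=D\cap C_Z$, so the set
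\[
E=C_{Y'}^{\sigma u}=\{t\in D\cap C_Z : u(t)=c\}
\]
meets $C_X$. It remains to show that $|Z|+\dim E\le\dim D$.

Take a point $e$ in the relative interior of $E$, and let $L$ be the linear span of $E-e$. By the minimality of $Z$, for every $z\in Z$ there is a vector $v_z$ with
\[
e+v_z\in D\cap C_{Z\setminus\{z\}}\quad\text{and}\quad u(v_z)>0.
\]
These vectors and $L$ lie in the linear span of $D-e$, so it is enough to prove that the $v_z$ are linearly independent modulo $L$. If they are not, we separate the terms of a dependence by sign and obtain a vector
\[
v=\sum_{z\in I}a_zv_z=w+\sum_{z\in J}a_zv_z,
\]
where $I,J\subseteq Z$ are disjoint, $I\neq\emptyset$, all $a_z$ are positive, and $w\in L$.

Let $\epsilon>0$ be small. By the first expression, $e+\epsilon v$ is a convex combination of $e$ and the points $e+v_z$, $z\in I$, hence it lies in $D\cap C_{Z\setminus I}$. By the second expression and the choice of $e$, it is also a convex combination of a point of $E$ and the points $e+v_z$, $z\in J$, hence it lies in $D\cap C_{Z\setminus J}$. Since $I$ and $J$ are disjoint, $e+\epsilon v\in D\cap C_Z$. But $u(e+\epsilon v)=c+\epsilon u(v)>c$, a contradiction.
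\end{proof}

\begin{lemma}
\label{lemma:face}
If $(Y,\sigma)$ is good and $Y\neq\emptyset$, then every $p\in H_X^\sigma$ lies in $H_W$ for some $W$ with $Y\subseteq W\subseteq X$ and $|W|\le n$.
\end{lemma}

\begin{proof}
Take $q\in H_Y^\sigma$ and $t\in C_Y^\sigma\cap C_X$. By \eqref{equation:sum} and \eqref{equation:face-sum}, the point $t+q$ maximizes $\sigma$ on $K$. As $q\in H_X$ and $t+H_X\subseteq K$, it follows that $q\in H_X^\sigma$.

We use induction on $\dim H_X^\sigma$. If $p=q$, which is always so in dimension zero, take $W=Y$. Otherwise let $p'$ be the last point of $H_X^\sigma$ on the ray from $q$ through $p$. It lies on the relative boundary of $H_X^\sigma$, so it maximizes on $H_X^\sigma$ some linear functional $u$ that is not constant there. Thus
\[
p'\in H_X^{\sigma u}\quad\text{and}\quad \dim H_X^{\sigma u}<\dim H_X^\sigma.
\]
Lemma~\ref{lemma:extend} provides a good pair $(Y',\sigma u)$ with $Y'\supseteq Y$. By the inductive assumption, $p'\in H_W$ for some $W$ with $Y'\subseteq W\subseteq X$ and $|W|\le n$. Since also $q\in H_Y\subseteq H_W$, we get $p\in[q,p']\subseteq H_W$.
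\end{proof}

To finish the proof of the theorem, let $p$ be a boundary point of $H_X$. Then $p\in H_X^u$ for some linear functional $u\neq0$. Applying Lemma~\ref{lemma:extend} to the empty set and the empty sequence, we find a good pair $(Y,u)$. The set $Y$ is non-empty because $u$ has no maximum on $C_\emptyset=\mathbb R^n$. Now Lemma~\ref{lemma:face} gives the required subset of $X$.\qed

\begin{remark}
Both lemmas have classical models. The first adapts Radon's proof of the Helly theorem \cite{radon1921}. It refines the familiar fact (compare \cite{levin1969}) that the optimum of a convex program in $n$ variables is determined by at most $n$ constraints. The second follows the usual proof of Minkowski's theorem that a convex compactum is the convex hull of its extreme points.
\end{remark}

\section{Proof of Theorem \ref{theorem:outside} about the points outside the ordinary convex hull}
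\label{section:outside}

Put the point in question at the origin, and replace $X$ with an inclusion-minimal subset for which $0\in H_X$. We still have $0\notin\conv X$, and we need to show that $|X|\le n$.

If $|X|>n$ then the vectors of $X$ are linearly dependent. Separating the terms by sign, we obtain a vector
\[
v=\sum_{x\in I}a_x x=\sum_{x\in J}a_x x,
\]
where $I,J\subseteq X$ are disjoint and not both empty, and all $a_x$ are positive. Since $0\notin\conv X$, we have $v\neq0$. Therefore both $I$ and $J$ are non-empty, and each of $\conv I$ and $\conv J$ contains a positive multiple of $v$.

Now move in the opposite direction, taking the largest $s\ge0$ with $-sv\in H_X$. The point $-sv$ is on the boundary of $H_X$ and $|X|>n$, so by Theorem~\ref{theorem:boundary} it lies in $H_{X\setminus\{y\}}$ for some $y\in X$. One of the sets $I$ and $J$ avoids $y$, hence $H_{X\setminus\{y\}}$ also contains a positive multiple of $v$. By convexity it contains the origin, contrary to the minimality of $X$.\qed

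\section{Proof of Theorem \ref{theorem:closed} about closed sets}
\label{section:closed}

We approximate $X$ by its finite subsets. To pass to the limit we need a continuity property, which is a form of Balashov's result \cite{balashov2002} that generating sets have the so-called $P$-property. We include a proof.

\begin{lemma}
\label{lemma:limit}
Let $K$ be a generating set, let the points $z_k\in K$ tend to $z$, let $z+t\in K$, and let $0<\theta<1$. Then $z_k+\theta t\in K$ for all large $k$.
\end{lemma}

\begin{proof}
The set $A_k=K\gdiv\{0,z_k-z\}$ contains $z$, and our goal is to show that it eventually contains $m=z+\theta t$. Write $K=A_k+B_k$ with convex compacta $B_k$. Every interior point of $K$ lies in $A_k$ for large $k$, so the support functions of the sets $A_k\subseteq K$ tend to that of $K$. Hence the sets $B_k$ tend to $\{0\}$.

Among the sets $F=K^\sigma$ containing $m$ choose one of the least dimension, so that $m$ is in the relative interior of $F$. Since $m=(1-\theta)z+\theta(z+t)$ maximizes $\sigma$ on $K$, so does $z$. Thus $A_k$ meets $F$, and \eqref{equation:face-sum} and \eqref{equation:face-subset} give
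\[
F=(A_k\cap F)+B_k^\sigma.
\]
Consequently the convex sets $A_k\cap F$ tend to $F$ in the Hausdorff metric. They contain $m$ for large $k$, because a convex subset of $F$ missing $m$ lies in a half-space of the affine hull of $F$ with $m$ on its boundary, and its Hausdorff distance from $F$ is then at least the distance from $m$ to the relative boundary of $F$.
\end{proof}

Turning to the theorem, translate $K$ so that $X\subseteq K$, and let $p\in H_X\setminus\conv X$. Choose non-empty finite subsets $X_1\subseteq X_2\subseteq\cdots$ of $X$ whose union is dense in $X$. The compacta $C_{X_k}$ decrease to $C_X$, so their support functions tend to that of $C_X$. By \eqref{equation:sum}, which does not require finiteness, the support functions of the increasing sets $H_{X_k}$ tend to that of $H_X$. Hence there are points $p_k\in H_{X_k}$ tending to $p$.

The set $\conv X$ is compact, so $p_k\notin\conv X$ for large $k$. By Theorem~\ref{theorem:outside} we have $p_k\in H_{Y_k}$ for some $Y_k=\{y_{k,1},\ldots,y_{k,n}\}\subseteq X$, with repetitions allowed. After passing to a subsequence, $y_{k,i}\to y_i\in X$ for each $i$. Put $Y=\{y_1,\ldots,y_n\}$.

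Let $t\in C_Y$ and $0<\theta<1$. Lemma~\ref{lemma:limit}, applied to each of the $n$ sequences $y_{k,i}$, shows that $\theta t\in C_{Y_k}$ for large $k$, and therefore $p_k+\theta t\in K$. Letting $k\to\infty$ and then $\theta\to1$, we obtain $p+t\in K$. This holds for all $t\in C_Y$, which means that $p\in H_Y$.\qed

\end{document}
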